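\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[T1]{fontenc}
\usepackage{sectsty}
\usepackage{hyperref}
\allsectionsfont{\normalsize\scshape\centering}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Alg}{\mathscr{A}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{\large\bf A variational proof of the Hess-Schrader-Uhlenbrock inequality for $1$-forms over tamed Dirichlet spaces}
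\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tamed spaces, introduced by Erbar, Rigoni, Sturm and Tamanini~\cite{ERST}, are Dirichlet spaces whose Ricci curvature is bounded below by a distribution. Braun~\cite{Braun} constructed a heat flow on $1$-forms for measure-valued bounds, and Kuwae~\cite{Kuwae} proved, without Braun's additional hypothesis, that it is dominated by the Feynman-Kac semigroup of the bound. We give a short proof of Kuwae's theorem. The difference between the Hodge energy of a $1$-form and the Schr\"odinger energy of its length does not increase when the form is multiplied by a function with values in $[0,1]$. Consequently, in the minimization problem that defines the Hodge resolvent, nothing is lost by cutting off the length of a competitor at the scalar resolvent.
\end{abstract}

\section{Statement of Main Theorem}

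\subsection{Framework}
The setting and notation are those of \cite{Kuwae}. We are given a Lusin space $M$, a fully supported $\sigma$-finite Borel measure $\m$, and a symmetric, quasi-regular, strongly local Dirichlet form $(\EE,D(\EE))$ on $L^2(M;\m)$ with carr\'e du champ $\Gamma$, so that $\EE(f,g)=\int_M\Gamma(f,g)\,\dd\m$. Its generator, semigroup and Markov process are denoted by $\Delta$, $(P_t)_{t\geq0}$ and ${\bf X}=(X_t,\mathbb{P}_x)$, and $\tilde f$ is a quasi-continuous version of $f$. For any symmetric form $Q$ on an $L^2$-space we write $Q(f):=Q(f,f)$ and $Q_\alpha:=Q+\alpha(\cdot,\cdot)_{L^2}$.

For a smooth measure $\nu$ with additive functional $A^\nu$, consider the limit of $\|\E_\cdot[A_t^\nu]\|_{L^\infty}$ as $t\downarrow0$. The measure belongs to the Dynkin class $S_D({\bf X})$ if this limit is finite, to the extended Kato class $S_{E\!K}({\bf X})$ if it is less than $1$, and to the Kato class $S_K({\bf X})$ if it is $0$. Fix a signed smooth measure $\kappa=\kappa^+-\kappa^-$ with
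\[
\kappa^+\in S_D({\bf X}),\qquad 2\kappa^-\in S_{E\!K}({\bf X}).
\]
By the Stollmann-Voigt inequality \cite{SV}, $\int_M\tilde f^2\,\dd|\kappa|\leq C\,\EE_1(f)$ on $D(\EE)$, and for $q\in\{1,2\}$ the form
\[
\EE^{q\kappa}(f,g):=\EE(f,g)+q\int_M\tilde f\tilde g\,\dd\kappa,\qquad f,g\in D(\EE),
\]
is closed and bounded below. Let $\Delta^{q\kappa}$ be its generator. Its semigroup is given by $P_t^{q\kappa}f=\E_\cdot[e^{-qA_t^\kappa}f(X_t)]$ and thus preserves positivity.

\begin{assumption}\label{asmp}
The space is \emph{tamed}: for some $N\in[1,+\infty]$ it satisfies the Bakry-\'Emery condition ${\sf BE}_2(\kappa,N)$. This means that
\[
\frac12\int_M\Gamma(f)\,\Delta^{2\kappa}\phi\,\dd\m-\int_M\phi\,\Gamma(f,\Delta f)\,\dd\m\geq\frac1N\int_M\phi\,(\Delta f)^2\,\dd\m
\]
whenever $f\in D(\Delta)$, $\Delta f\in D(\EE)$, $0\leq\phi\in D(\Delta^{2\kappa})$ and $\phi,\Delta^{2\kappa}\phi\in L^\infty(M;\m)$.
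\end{assumption}

Assumption~\ref{asmp} is in force throughout. The following objects are constructed in \cite{Braun}, after Gigli~\cite{Gigli}. The cotangent module $L^2(T^*\!M)$ is a Hilbert $L^\infty$-module with pointwise scalar product $\langle\cdot,\cdot\rangle$ and pointwise norm $|\cdot|$. The differential $\dd:D(\EE)\to L^2(T^*\!M)$ satisfies $|\dd f|^2=\Gamma(f)$. The pointwise norm on $2$-forms is given by the Gram determinant, that is,
\begin{equation}\label{eq:gram}
|\xi\wedge\theta|^2+\langle\xi,\theta\rangle^2=|\xi|^2|\theta|^2\quad\m\text{-a.e.}
\end{equation}
The exterior derivative $\dd$ and the codifferential $\dd_*$ on $1$-forms are closed operators. Put
\begin{align*}
\Test(M)&:=\{f\in D(\Delta)\mid f,\Gamma(f)\in L^\infty(M;\m),\ \Delta f\in D(\EE)\},\\
\Reg(T^*\!M)&:=\operatorname{span}\{g\,\dd h\mid h\in\Test(M),\ g\in\Test(M)\cup\R\1_M\}.
\end{align*}
Every $\theta\in\Reg(T^*\!M)$ is bounded and lies in the domains of $\dd$ and $\dd_*$. The \emph{Hodge energy} is
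\[
\EE^\HK(\theta):=\int_M\left(|\dd\theta|^2+|\dd_*\theta|^2\right)\dd\m,\qquad\theta\in H^{1,2}(T^*\!M),
\]
where $H^{1,2}(T^*\!M)$ is the closure of $\Reg(T^*\!M)$ in the norm $(\EE_1^\HK)^{1/2}$. It is a densely defined closed form on $L^2(T^*\!M)$, and its semigroup $(P_t^\HK)_{t\geq0}$ is the Hodge-Kodaira heat flow.

Set $\lambda_\kappa:=\inf\sigma(-\Delta^\kappa)$. Both $\EE^\kappa$ and, by \eqref{eq:nonneg} below, $\EE^\HK$ are bounded below by $\lambda_\kappa$. Hence for $\alpha>-\lambda_\kappa$ we have the resolvents
\[
R_\alpha^\kappa:=\int_0^\infty e^{-\alpha t}P_t^\kappa\,\dd t,\qquad R_\alpha^\HK:=\int_0^\infty e^{-\alpha t}P_t^\HK\,\dd t.
\]
In \cite{Kuwae} they are considered for $\alpha>C_\kappa$, where $C_\kappa\geq0$ satisfies $\|P_t^\kappa\|_{2,2}\leq C(\kappa)e^{C_\kappa t}$ for all $t\geq0$. Since $\|P_t^\kappa\|_{2,2}=e^{-\lambda_\kappa t}$, we have $C_\kappa\geq-\lambda_\kappa$.

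\subsection{Main Results}
The purpose of this note is to reprove \cite[Theorem~1.2]{Kuwae}.

\begin{thm}[Hess-Schrader-Uhlenbrock inequality]\label{thm:main}
Let $\omega\in L^2(T^*\!M)$.
\begin{enumerate}
\item[\rm(i)] If $\alpha>-\lambda_\kappa$, in particular if $\alpha>C_\kappa$, then
\[
|R_\alpha^\HK\omega|\leq R_\alpha^\kappa|\omega|\quad\m\text{-a.e.}
\]
\item[\rm(ii)] If $t\geq0$, then
\[
|P_t^\HK\omega|\leq P_t^\kappa|\omega|\quad\m\text{-a.e.}
\]
\end{enumerate}
\end{thm}

On closed Riemannian manifolds this goes back to Hess-Schrader-Uhlenbrock \cite{HSU77,HSU80}; see also Simon~\cite{Simon}. Manifolds with boundary were treated by Ouhabaz~\cite{Ouhabaz99}, Shigekawa~\cite{Shigekawa} and Hsu~\cite{Hsu}. Braun proved (ii) on ${\rm RCD}(K,\infty)$ spaces \cite[Theorem~A]{BraunHeat}, and on tamed spaces under an additional hypothesis \cite[Assumption~8.37, Theorem~8.41]{Braun}, which Kuwae removed. For the consequences in $L^p$ see \cite[Corollary~1.3]{Kuwae} and \cite{EXK}.

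Kuwae's proof \cite[Section~8]{Kuwae} has two stages. The first is a weak Kato inequality for bounded forms in the domain of the Hodge Laplacian. It is obtained from the domination theorem for the Bochner heat flow and from the positivity and tensoriality of the $\kappa$-Ricci measure. The second stage shows that $R_\alpha^\HK$ preserves boundedness, so that the first applies. This rests on the estimate $|P_t^\HK\omega|^2\leq P_t^{-2\kappa^-}|\omega|^2$, proved by a regularized semigroup interpolation.

Neither stage is needed here. We work only with the two energies and with forms in $\Reg(T^*\!M)$, which are bounded and form a core by definition. Lemma~\ref{lem:monotone} shows that the \emph{defect} $\EE^\HK(\theta)-\EE^\kappa(|\theta|)$ does not increase when $\theta$ is shortened pointwise. Lemma~\ref{lem:comparison} applies this to the Dirichlet principle for $R_\alpha^\HK\omega$. The results we quote are stated in Section~\ref{sec:calculus}; those on tamed spaces precede \cite{Kuwae} and are also used there.

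The two devices in the proof have well-known relatives. The computation in Lemma~\ref{lem:monotone} is the IMS localization formula \cite[Theorem~3.2]{CFKS}, applied to both energies so that the localization errors cancel. Truncation of the length of a section underlies Ouhabaz's form criterion for domination \cite{Ouhabaz96,Ouhabaz99} and its extensions \cite{MVV,LSW}; see Barth\'elemy~\cite{Barthelemy} for nonlinear energies, and Smyrnelis~\cite{Smyrnelis} for a comparison of vector-valued minimizers with scalar ones. We do not invoke any of these criteria. The step from (i) to (ii) is the usual one, as in \cite{Kuwae}.

\section{Test functions and vector calculus}\label{sec:calculus}

\subsection{Functions}
Put $D(\EE)_b:=D(\EE)\cap L^\infty(M;\m)$ and $\Alg:=\R\1_M+D(\EE)_b$, and extend $\dd$ to $\Alg$ by $\dd\1_M:=0$. We use the standard calculus of strongly local forms \cite[Chapter~I]{BH}. The space $\Alg$ is an algebra, it contains $D(\EE)_b$ as an ideal, it is stable under composition with Lipschitz functions, and $\dd(fg)=f\,\dd g+g\,\dd f$ on it. For $z\in D(\EE)$ and $\eps\geq0$ we have $(z-\eps)^+\in D(\EE)$ and $\dd(z-\eps)^+=\1_{\{z>\eps\}}\dd z$. Therefore
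\begin{equation}\label{eq:parts}
\lim_{\eps\downarrow0}\EE_1\big((z-\eps)^+-z^+\big)=0,\qquad
\EE_\alpha^\kappa(z)=\EE_\alpha^\kappa(z^+)+\EE_\alpha^\kappa(z^-).
\end{equation}
Here and below, an $\m$-a.e.\ identity between quasi-continuous functions holds quasi-everywhere, and hence $|\kappa|$-a.e.\ \cite{MR}.

\subsection{Regular $1$-forms}
The space $\Test(M)$ is an algebra, and it contains $P_tf$ for $t>0$ and $f\in L^2(M;\m)\cap L^\infty(M;\m)$; see \cite[Section~6]{ERST}, which follows \cite{Savare}. For $h\in\Test(M)$ and $g\in\Test(M)\cup\R\1_M$ one has
\begin{equation}\label{eq:generators}
\dd(g\,\dd h)=\dd g\wedge\dd h,\qquad\dd_*(g\,\dd h)=-\langle\dd g,\dd h\rangle-g\,\Delta h
\end{equation}
by \cite[Theorem~7.5 and Lemma~7.15]{Braun}. These facts give the familiar product rule.

\begin{lem}\label{lem:leibniz}
If $\theta\in\Reg(T^*\!M)$ and $f\in\Alg$, then $f\theta\in H^{1,2}(T^*\!M)$ and
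\begin{equation}\label{eq:leibniz}
\dd(f\theta)=f\,\dd\theta+\dd f\wedge\theta,\qquad\dd_*(f\theta)=f\,\dd_*\theta-\langle\dd f,\theta\rangle.
\end{equation}
\end{lem}
\begin{proof}[\bf Proof]
If $f$ is a constant or a test function, then $f\theta\in\Reg(T^*\!M)$ and \eqref{eq:leibniz} follows from \eqref{eq:generators}. For $f\in D(\EE)_b$, choose $t_n\downarrow0$ such that the uniformly bounded test functions $f_n:=P_{t_n}f$ converge to $f$ in $D(\EE)$ and $\m$-a.e. Since $|\theta|$ is bounded, $f_n\theta$ and the right-hand sides of \eqref{eq:leibniz} for $f_n$ converge in $L^2$ to the corresponding expressions for $f$. The claim follows because $\dd$ and $\dd_*$ are closed.
\end{proof}

\subsection{Covariant derivative}
We write $\nabla\theta^\sharp$ for the covariant derivative of the vector field dual to $\theta$. It enters only through Kato's inequality and the integrated Bochner inequality, whose ${\rm RCD}$ versions are due to \cite{DGP} and \cite{Gigli}, respectively.

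\begin{prop}[{\cite[Lemmas~6.12 and 8.8]{Braun}}]\label{prop:Braun}
If $\theta\in H^{1,2}(T^*\!M)$, then $\theta^\sharp$ has a square-integrable covariant derivative, $|\theta|\in D(\EE)$, and
\begin{gather}
\big|\dd|\theta|\big|\leq|\nabla\theta^\sharp|_{\rm HS}\quad\m\text{-a.e.},\label{eq:kato}\\
\int_M|\nabla\theta^\sharp|_{\rm HS}^2\,\dd\m+\int_M\widetilde{|\theta|}^{\,2}\,\dd\kappa\leq\EE^\HK(\theta).\label{eq:bochner}
\end{gather}
\end{prop}

\begin{remark}
The standing hypothesis of \cite{Braun} is an extended Kato condition on the signed measure, which holds if $2|\kappa|\in S_{E\!K}({\bf X})$. The larger positive part allowed here causes no difficulty. By \cite[Theorem~2.4]{AM}, transferred to quasi-regular forms as in \cite[Chapter~VI]{MR}, there are increasing sets $F_n$, exhausting $M$ up to a $\kappa^+$-null set, with $\1_{F_n}\kappa^+\in S_K({\bf X})$. Then $\kappa_n:=\1_{F_n}\kappa^+-\kappa^-$ satisfies $2|\kappa_n|\in S_{E\!K}({\bf X})$. The condition ${\sf BE}_2(\kappa,\infty)$ is equivalent to $\Gamma(P_tf)\leq P_t^{2\kappa}\Gamma(f)$ \cite[Theorem~3.6]{ERST}, so it passes to $\kappa_n\leq\kappa$. Thus \cite{Braun} applies to $\kappa_n$. Among the statements quoted from it only \eqref{eq:bochner} involves the measure, and there we let $n\to\infty$ by monotone convergence.
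\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Define the \emph{defect} of $\theta\in H^{1,2}(T^*\!M)$ by
\[
\DD(\theta):=\EE^\HK(\theta)-\EE^\kappa(|\theta|).
\]
Inserting \eqref{eq:kato} into \eqref{eq:bochner} gives
\begin{equation}\label{eq:nonneg}
\DD(\theta)\geq0,
\end{equation}
as is also observed in \cite[Lemma~8.2]{Kuwae}. An inequality of this kind compares the bottoms of two spectra, but in general it does not imply domination (Example~\ref{ex:twopoints}). The additional property that we need is the following.

\begin{lem}\label{lem:monotone}
If $\theta\in\Reg(T^*\!M)$, $f\in\Alg$ and $0\leq f\leq1$, then $\DD(f\theta)\leq\DD(\theta)$.
\end{lem}
\begin{proof}[\bf Proof]
Since $\DD(cf\theta)=c^2\DD(f\theta)$ for $0<c<1$, we may assume $\|f\|_{L^\infty}<1$. Then $g:=\sqrt{1-f^2}$ belongs to $\Alg$, and
\begin{equation}\label{eq:partition}
f^2+g^2=1,\qquad f\,\dd f+g\,\dd g=0.
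\end{equation}
Put $u:=|\theta|\in D(\EE)_b$, so that $|f\theta|=fu$. By \eqref{eq:leibniz} and \eqref{eq:gram},
\begin{align*}
|\dd(f\theta)|^2+|\dd_*(f\theta)|^2&=f^2\left(|\dd\theta|^2+|\dd_*\theta|^2\right)+u^2|\dd f|^2\\
&\qquad+2\langle f\,\dd f\wedge\theta,\dd\theta\rangle-2\langle f\,\dd f,\theta\rangle\,\dd_*\theta,\\
|\dd(fu)|^2&=f^2|\dd u|^2+u^2|\dd f|^2+2u\langle f\,\dd f,\dd u\rangle.
\end{align*}
All terms are integrable, and $u^2|\dd f|^2$ cancels on subtraction. Hence
\[
\DD(f\theta)=\int_Mf^2\left(|\dd\theta|^2+|\dd_*\theta|^2-|\dd u|^2\right)\dd\m-\int_M\tilde f^2\tilde u^2\,\dd\kappa+L(f\,\dd f),
\]
where
\[
L(\xi):=2\int_M\big(\langle\xi\wedge\theta,\dd\theta\rangle-\langle\xi,\theta\rangle\,\dd_*\theta-u\langle\xi,\dd u\rangle\big)\,\dd\m
\]
is linear in $\xi\in L^2(T^*\!M)$. Adding the same identity for $g$ and using \eqref{eq:partition}, we get
\[
\DD(f\theta)+\DD(g\theta)=\DD(\theta).
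\]
Finally, $\DD(g\theta)\geq0$ by \eqref{eq:nonneg}.
\end{proof}

\begin{lem}\label{lem:comparison}
Let $\omega\in L^2(T^*\!M)$ and $\alpha>-\lambda_\kappa$, and put $\rho:=R_\alpha^\HK\omega$ and $v:=R_\alpha^\kappa|\omega|$. Then
\begin{equation}\label{eq:comparison}
\EE_\alpha^\kappa\big((|\theta|-v)^+\big)\leq\EE_\alpha^\HK(\theta-\rho)\quad\text{for all }\theta\in\Reg(T^*\!M).
\end{equation}
\end{lem}
\begin{proof}[\bf Proof]
For $\theta\in H^{1,2}(T^*\!M)$ let
\[
J(\theta):=\EE_\alpha^\HK(\theta)-2\int_M\langle\omega,\theta\rangle\,\dd\m.
\]
We complete the square in two ways. From $\EE_\alpha^\HK(\rho,\theta)=\int_M\langle\omega,\theta\rangle\,\dd\m$ we get
\begin{equation}\label{eq:min}
J(\theta)-J(\rho)=\EE_\alpha^\HK(\theta-\rho)\geq0,
\end{equation}
so $\rho$ minimizes $J$. From $\EE_\alpha^\kappa(v,|\theta|)=\int_M|\omega||\theta|\,\dd\m$ we get
\begin{equation}\label{eq:split}
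J(\theta)=\DD(\theta)+2\int_M\big(|\omega||\theta|-\langle\omega,\theta\rangle\big)\,\dd\m+\EE_\alpha^\kappa(|\theta|-v)-\EE_\alpha^\kappa(v).
\end{equation}

Now fix $\theta\in\Reg(T^*\!M)$ and $\eps>0$. To cut off the length of $\theta$ at $v+\eps$, set
\[
z:=|\theta|-v,\qquad f:=1-\frac{(z-\eps)^+}{|\theta|\vee\eps}.
\]
Since $v\geq0$, the function $(z-\eps)^+$ is at most $|\theta|$ and vanishes where $|\theta|\leq\eps$. In particular it lies in $D(\EE)_b$, while $(|\theta|\vee\eps)^{-1}\in\Alg$. It follows that
\[
f\in\Alg,\qquad0\leq f\leq1,\qquad|f\theta|-v=z-(z-\eps)^+,
\]
and $f\theta\in H^{1,2}(T^*\!M)$ by Lemma~\ref{lem:leibniz}.

Replace $\theta$ by $f\theta$ in \eqref{eq:split}. The first term does not increase, by Lemma~\ref{lem:monotone}. Nor does the second, because its integrand is non-negative and gets multiplied by $f$. Since $J(f\theta)\geq J(\rho)$, \eqref{eq:min} gives
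\[
\EE_\alpha^\HK(\theta-\rho)\geq J(\theta)-J(f\theta)\geq\EE_\alpha^\kappa(z)-\EE_\alpha^\kappa\big(z-(z-\eps)^+\big).
\]
By \eqref{eq:parts}, the right-hand side tends to $\EE_\alpha^\kappa(z)-\EE_\alpha^\kappa(z^-)=\EE_\alpha^\kappa(z^+)$ as $\eps\downarrow0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
(i) Let $\rho$ and $v$ be as in Lemma~\ref{lem:comparison}. By the definition of $H^{1,2}(T^*\!M)$, there are $\theta_n\in\Reg(T^*\!M)$ converging to $\rho$ in that space. Then $|\theta_n|\to|\rho|$ in $L^2(M;\m)$, and \eqref{eq:comparison} yields
\[
(\alpha+\lambda_\kappa)\big\|(|\theta_n|-v)^+\big\|_{L^2}^2\leq\EE_\alpha^\HK(\theta_n-\rho)\to0.
\]
Hence $|\rho|\leq v$ $\m$-a.e.

(ii) The case $t=0$ is trivial. Let $t>0$ and let $n$ be a positive integer with $n/t>-\lambda_\kappa$. Since $R_{n/t}^\kappa$ preserves positivity, $n$ applications of (i) give
\[
\Big|\Big(\frac nt R_{n/t}^\HK\Big)^n\omega\Big|\leq\Big(\frac nt R_{n/t}^\kappa\Big)^n|\omega|\quad\m\text{-a.e.}
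\]
By the spectral theorem, the two sides converge in $L^2(M;\m)$ to $|P_t^\HK\omega|$ and $P_t^\kappa|\omega|$ as $n\to\infty$.
\end{proof}

\section{Examples}

The following examples illustrate Lemma~\ref{lem:monotone} and are not used in the proof. Examples of tamed spaces can be found in \cite{ERST} and \cite[Section~10]{Kuwae}.

\begin{example}[Closed Riemannian manifolds]
Let $M$ be a closed Riemannian manifold with volume measure $\m$, and let $\kappa=k\m$, where $k$ is a continuous lower bound for the Ricci curvature. For a smooth $1$-form $\theta$, put $e:=\theta^\sharp/|\theta|$ on $\{\theta\neq0\}$. The Weitzenb\"ock formula gives
\[
\DD(\theta)=\int_{\{\theta\neq0\}}|\theta|^2\left(|\nabla e|_{\rm HS}^2+{\rm Ric}(e,e)-k\right)\dd\m.
\]
The bracket is non-negative and depends only on the direction of $\theta$, so the defect is monotone in $|\theta|$. Lemma~\ref{lem:monotone} recovers this monotonicity without a pointwise formula.
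\end{example}

\begin{example}[Two points]\label{ex:twopoints}
On $\{1,2\}$ with counting measure, take the zero form in place of $\EE^\kappa$, and $Q(\theta):=(\theta_1-\theta_2)^2$, $\theta\in\R^2$, in place of $\EE^\HK$. The defect is $Q$, so the analogue of \eqref{eq:nonneg} holds. Domination fails: the scalar semigroup is the identity, whereas the semigroup of $Q$ sends $(1,0)$ to $\frac12(1+e^{-2t},1-e^{-2t})$. Accordingly, the conclusion of Lemma~\ref{lem:monotone} fails for $\theta=(1,1)$ and $f=(1,0)$.
\end{example}

\end{document}
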